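\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pic}{Pic}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\B{{\mathcal B}}
\def\w{{\mathsf w}}

\title{Counting degenerations of del Pezzo surfaces with given singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Urz\'ua and Z\'u\~niga found the Wahl singularities that occur in degenerations of del Pezzo surfaces of each degree $\ell$. We prove that for $\ell\geq 3$ the singularities determine the degenerate surface up to boundedly many equisingular families, with a bound independent of the singularities. The range of degrees is optimal: for $\ell=1,2$, the largest number of families with one given Wahl singularity of index at most $n$ has order $\log n$. For a single T-singularity $\frac{1}{dn^2}(1,dna-1)$ with $n\geq3$, we put the families in bijection with certain triangulations of a polygon. As an application, we obtain a reciprocity law that exchanges $d$ and $\ell$.
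\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a singular normal projective complex surface $W$ with $-K_W$ big and $K_W^2=\ell>0$. Suppose that each singular point is a T-singularity $\frac1{dn^2}(1,dna-1)$, where $d\geq1$ and $0<a<n$ are coprime. We call $W$ an \emph{admissible surface of degree $\ell$}, and the list of its singularities is its \emph{basket}. The case $d=1$ is that of Wahl singularities. Admissible surfaces have no local-to-global obstructions \cite[Proposition 3.1]{HP10}, and so they are $\mathbb Q$-Gorenstein degenerations of del Pezzo surfaces of degree $\ell$.

For $\ell=9$, the work of Manetti \cite{Ma91} and Hacking--Prokhorov \cite{HP10} settles two problems at once. The possible singularities are given by the Markov equation, and the singularities determine the surface. Urz\'ua and Z\'u\~niga \cite[Theorem 1.5]{UZ} solved the first problem for Wahl singularities in all degrees: a Wahl singularity occurs in degree $\ell$ exactly when its chain has a \emph{marking} of degree at least $\ell$. They also observed that one chain can have several markings, which may or may not give the same surface \cite[Example 3.11, Remark 5.9]{UZ}. More recently, Z\'u\~niga \cite{Z26} and Moraga--Z\'u\~niga \cite{MZ26} have related orbifold degenerations of del Pezzo surfaces to toric and cluster type surfaces. This paper is about the second problem.

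Let $X\to W$ be the minimal resolution, with reduced exceptional divisor $E$. Two admissible surfaces are in the same \emph{family} if their pairs $(X,E)$ are connected by deformations in which every component of $E$ deforms. Equivalently, they are connected by equisingular deformations. Let $N_\ell(\B)$ be the number of families of degree $\ell$ with basket $\B$.

\begin{question}
What is $N_\ell(\B)$? Is it bounded independently of $\B$?
\end{question}

There are infinitely many baskets in each degree, and their exceptional chains are arbitrarily long. Our main result is the following.

\begin{theorem}\label{main1}
There is an absolute constant $N$ such that $N_\ell(\B)\leq N$ for every $\ell\geq3$ and every basket $\B$.
\end{theorem}

We do not assume that $-K_W$ is nef, and we allow any number of singular points. Thus, for $\ell\geq 3$, the theorem covers all the surfaces in \cite[Theorem 1.5]{UZ}. It fails in the two remaining degrees, already for one Wahl singularity. We write $N_\ell(d,n,a)$ when the basket is the single point $\frac1{dn^2}(1,dna-1)$.

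\begin{theorem}\label{main2}
Fix $\ell,d\geq1$, and let $M(x)$ be the maximum of $N_\ell(d,n,a)$ over all $(n,a)$ with $3\leq n\leq x$. If $\ell\geq3$ or $d\geq3$, then $M(x)$ is bounded. If $\ell,d\leq2$, then for large $x$ it lies between two positive constant multiples of $\log x$.
\end{theorem}

Both theorems rest on an exact formula for $N_\ell(d,n,a)$.

\begin{definition}\label{defT}
Let $c=(c_1,\ldots,c_s)$ be a cyclic sequence of integers with $s\geq3$. For a triangulation of a convex polygon with vertices $1,\ldots,s$, let $k_i$ be the number of triangles at $i$. We denote by $\T(c)$ the set of triangulations with $k_i\leq c_i$ for all $i$. For $s\leq2$ we set $|\T(c)|=1$.
\end{definition}

\begin{theorem}\label{main3}
Let $n\geq3$, and let $\frac{dn^2}{dna-1}=[e_1,\ldots,e_r]$ be the Hirzebruch--Jung continued fraction. Put
\begin{equation}\label{eqc}
c=\begin{cases}(e_r+1,\underbrace{2,\ldots,2}_{\ell-2},e_1+1,e_2,\ldots,e_{r-1})&\text{if }\ell\geq2,\\[2pt]
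(e_r+e_1,e_2,\ldots,e_{r-1})&\text{if }\ell=1.\end{cases}
\end{equation}
Then $N_\ell(d,n,a)=|\T(c)|$. Each of these families contains a surface with $-K_W$ ample.
\end{theorem}

For $d=1$, this replaces the markings and floating curves of \cite{UZ} by a list in which each family appears exactly once.

\begin{example}
For the Wahl chain $[5,2]$ and $\ell\geq3$ we have $c=(3,2,\ldots,2,6)$, with $\ell$ entries. The only candidates are the fans at the vertices labelled $3$ and $6$. Hence the number of families in degrees $1,\ldots,9$ is $1,1,1,2,2,1,1,1,0$.
\end{example}

The sequence \eqref{eqc} has a symmetry which gives the next statement. Part (2) extends \cite[Theorems 1.9 and 1.10]{UZ} to T-singularities.

\begin{corollary}\label{main4}
Let $\ell,d\geq1$.
\begin{itemize}
\item[(1)] If $n\geq3$ and $aa'\equiv1 \pmod n$, then $N_\ell(d,n,a)=N_d(\ell,n,a')$.
\item[(2)] We have $N_\ell(d,n,a)>0$ for all $(n,a)$ with $n\geq3$ if and only if $\ell\leq4$ and $d\leq4$.
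\end{itemize}
\end{corollary}

Our constant $N$ is effective but very large, and we do not determine its best value. In degrees $1$ and $2$ we only treat one singular point.

Let us describe the proof and its sources. Section \ref{s2} translates triangulations into cancellation patterns of words in $\mathrm{PSL}_2(\Z)$. Triangulations entered the subject through Christophersen \cite{C91} and Stevens \cite{S91}, and the deletion of letters from words is close to Orevkov's treatment of $3$-braids \cite{Or14}. In Section \ref{s3} we show that the relevant sets $\T(c)$ have bounded size unless a high power appears in a certain factorization. The prototype of such a bound is the theorem of Hacking--Tevelev--Urz\'ua that a cyclic quotient singularity has at most two extremal P-resolutions \cite[Theorem 4.3]{HTU17}; see also \cite{Ne25}. The role of high powers was suggested by the fractional Dehn twists in Sela's boundedness theorem for free groups, as presented in \cite{BF05}. We do not use that theorem.

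Section \ref{s4} proves Theorems \ref{main2} and \ref{main3}. It uses toric models as in \cite{GHK15}, and distinguishes them by counting exceptional classes, as Lisca and Golla--Lisca do for symplectic fillings \cite{L08,GL16}. Section \ref{s5} passes to arbitrary baskets through genus $0$ fibrations, following the approach of \cite{Ma91} and \cite[Section 6]{UZ}.

\subsubsection*{Notation}
\begin{itemize}
\item[] $W$ is an admissible surface, and $X$ is its minimal resolution.
\item[] $E\subset X$ is the reduced exceptional divisor, and $\Gamma=-K_X-E$.
\item[] $O(f)$ is a quantity bounded by an absolute constant times $f$.
\end{itemize}

\section{Triangulations and words}\label{s2}

Let $c$ be as in Definition \ref{defT}, and let $\tau\in\T(c)$. A vertex with $k_i=1$ is an \emph{ear}. We say that the vertex $i$ carries $c_i-k_i$ \emph{marks}. Their total number is
\[m(c)=\sum_i c_i-3(s-2).\]
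Let $\nu(c)$ be the number of entries with $c_i\geq3$.

\subsection{The modular group}
In $\mathrm{PSL}_2(\Z)$ consider
\[L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
They satisfy
\begin{equation}\label{rel}
LSR=RSL=RL^{-1}R=LSLSL=S,\qquad LSL=R.
\end{equation}
The \emph{dual} $U^*$ of a word $U$ in $L,R$ is obtained by reversing $U$ and exchanging the two letters. By \eqref{rel} we have $USU^*=S$.

We write $g\succeq_j h$ if $g=t_1\cdots t_jh$, where each $t_i$ is conjugate to $L$. This relation is preserved by left and right multiplication. Put $g(c)=\prod_{i=1}^s L^{c_i-2}R$.

\begin{definition}
The sequence $c$ is \emph{resonant} if $m(c)\geq6$ and $g(c)\succeq_{m(c)-6}\gamma^p$ for some $\gamma$ of infinite order and some $p\geq33$.
\end{definition}

We use two operations $c\mapsto c'$. \emph{Lowering} subtracts $1$ from an entry. It decreases $m$ by $1$, and $g(c)\succeq_1 g(c')$. \emph{Blowing down} replaces consecutive entries $x,1,y$ by $x-1,y-1$, when $s\geq4$. It preserves $m$, the number $|\T|$, and, by \eqref{rel}, the conjugacy class of $g$. A sequence obtained from $c$ by these operations is \emph{derived} from $c$. For such a sequence we have $\nu(c')\leq\nu(c)$, and $c'$ can be resonant only if $c$ is.

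The next lemma is where the threshold $3$ comes from. The proof uses a cancellation diagram, as in \cite{Cu81}.

\begin{lemma}\label{power}
Let $\gamma$ have infinite order and let $p\geq33$. Suppose that $\gamma^p$ is a product of conjugates of $L^{a_1},\ldots,L^{a_k}$, where $a_i\geq1$ and $\sum a_i=6$. Then $a_i\leq2$ for all $i$.
\end{lemma}

\begin{proof}
In $\mathrm{PSL}_2(\Z)=\Z/2*\Z/3$, the element $L$ has two syllables. After conjugating, $\gamma$ is cyclically reduced with $q\geq2$ syllables. Join a $K(\Z/2,1)$ to a $K(\Z/3,1)$ by an edge. The factorization gives a map to this space from a disk with $k$ holes, whose outer boundary reads $\gamma^p$ and whose holes read the $L^{a_i}$. Make it transverse to the midpoint of the edge. The preimage of the midpoint has $pq$ endpoints on the outer boundary and $12$ on the holes. So it contains at least $(pq-12)/2$ disjoint arcs with both ends on the outer boundary.

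Each such arc divides the boundary word into two nonempty reduced words. These are nontrivial, so there are holes on both sides. Consider the tree of regions cut out by these arcs, and suppress the vertices of valence two that contain no hole. At most $2\cdot6-3=9$ edges remain. Hence there is a sequence of at least $(pq-12)/18\geq q+1$ parallel arcs. The region between two consecutive ones shows that two boundary syllables are mutually inverse.

If $x_j$ are the boundary syllables, we obtain $x_{\theta-j}=x_j^{-1}$ for some $\theta$ and $q$ consecutive values of $j$. By periodicity this holds for all $j$. So the two words cut out by one of the parallel arcs are involutions. In the abelianization $\Z/6$, the element $L$ maps to $1$ and an involution maps to $3$. Therefore the $a_i$ on each side add up to $3$. If some $a_i\geq3$, then $L^3$ is conjugate to an involution, which is false.
\end{proof}

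\subsection{Chords and bands}
For the rest of this section assume $s\geq5$, $m=m(c)\leq10$, and $c_i\geq2$ for all $i$. Let $\w$ be the cyclic word $\prod L^{c_i-2}R$, and let $\w_z$ be its letter in position $z$. The block $L^{c_i-2}$ belongs to the vertex $i$, and the following $R$ belongs to the side $(i,i+1)$.

Fix $\tau\in\T(c)$. A corner of a triangle is \emph{inner} if it lies between two diagonals. There are $\max(k_i-2,0)$ inner corners at $i$. We order them from the side $(i-1,i)$ to the side $(i,i+1)$, and assign them to the first letters of the block of $i$. The other letters of the block are \emph{spare}.

A triangle with exactly one side on the boundary has one inner corner. It thus pairs a letter $R$ with a letter $L$, and we call this pair of positions a \emph{chord}. Chords do not cross. A chord divides the other letters into two intervals, its \emph{arcs}. A \emph{band} is a maximal sequence of chords $(x,y),(x+1,y-1),\ldots,(x+t,y-t)$. It consists of two intervals, its \emph{strands}, which carry dual words and are exchanged by the reflection $z\mapsto x+y-z$.

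Delete the spare letters, and insert $L^{-1}$ between the two letters $R$ at each ear. There are $c_i-k_i$ modifications at the vertex $i$, and we identify them with the marks. For an interval $H$, let $H^\circ$ be the modified word, and let $\mu(H)$ be the number of marks in $H$. Thus $H\succeq_{\mu(H)}H^\circ$. Strands contain no marks.

\begin{lemma}\label{chords}
Put $b=150$.
\begin{itemize}
\item[(1)] If $H$ is an arc of a chord, then $H^\circ=S$ in $\mathrm{PSL}_2(\Z)$, and
\[\mu(H)=\#L(H)-\#R(H)+3\geq1.\]
\item[(2)] The strands and the unpaired letters cut $\w$ into at most $b$ intervals.
\item[(3)] Fix a chord of $\tau$, with arcs $H',H''$. The elements of $\T(c)$ having this chord inject into $\T(c')\times\T(c'')$, where $c',c''$ are derived from $c$, $m(c')=\mu(H')$, and $m(c'')=\mu(H'')$. The two factors determine the marks in $H'$ and in $H''$, respectively.
\end{itemize}
\end{lemma}

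\begin{proof}
(1) The word $H^\circ$ consists of the letters of all triangles on one side of a diagonal. According to the type of the triangle next to that diagonal, it has one of the forms
\[RL^{-1}R,\qquad RUL,\qquad LUR,\qquad LULU'L,\]
where $U,U'$ are the corresponding words for further diagonals. By induction and \eqref{rel}, its value is $S$, and its total exponent in $L$ minus that in $R$ is $-3$. Each mark decreases this difference by one. There is an ear beyond every diagonal, so $\mu(H)\geq1$.

(2) If there are $e$ ears, then $e\leq m$, and $e-2$ triangles have no side on the boundary. The number of unpaired letters is $2e+3(e-2)+(m-e)\leq50$. By the list in (1), if $(x,y)$ is a chord and $x+1,y-1$ are both paired, then they are paired with each other. So each of the two ends of a band is next to an unpaired letter. Hence there are at most $50$ bands.

(3) Let the triangle of the chord be $(i,i+1,j)$, and let its letter $L$ be the $h$-th one in the block of $j$. Then exactly $h$ triangles at $j$ lie in the polygon $(i+1,\ldots,j)$. We restrict to the two remaining polygons, and take
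\[c'=(c_{i+1}-1,c_{i+2},\ldots,c_{j-1},h),\qquad c''=(c_j-h-1,c_{j+1},\ldots,c_{i-1},c_i-1).\]
To derive either sequence from $c$, lower $c$ at the marks of $\tau$ in the opposite arc, and blow down the triangles outside the relevant polygon.
\end{proof}

The next lemma says that a band continues as long as the word allows it.

\begin{lemma}\label{force}
Let $(x,y)$ be a chord with $x<y$, and put $\rho(z)=x+y-z$. Let $I$ be an interval starting at $x$ and ending before $\rho(I)$. Assume that $I$ and $\rho(I)$ carry dual words, and that some letter $R$ lies between them. If $\w_x\neq\w_{x+1}$, and $z,z+1\in I$ satisfy $\w_z\neq\w_{z+1}$, then the band of $(x,y)$ extends from $x$ to $z$.
\end{lemma}

\begin{proof}
By induction we may take $z$ to be the first position after $x$ with $\w_z\neq\w_{z+1}$. The location of spare letters within a block will play no role, so by symmetry we may assume $\w_x=R$. Let $(i-1,i,j)$ be the triangle of the chord. From $x$ forwards we read $RL^hR$, where $h=c_i-2$. From $y$ backwards we read $LR^hL$.

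Thus $y$ is the first inner corner at $j$, and $(i,j-1,j)$ is a triangle of $\tau$. The vertices $j-1,\ldots,j-h+1$ have label $2$, and the extra letter $R$ gives $j-h>i+1$. This forces, one after another, the triangles $(i,j-t,j-t+1)$ for $1\leq t\leq h$. Each has exactly one side on the boundary. Their corners at $i$ use all $h$ letters of the block of $i$, in the required order.
\end{proof}

\section{Counting triangulations}\label{s3}

\begin{proposition}\label{count}
Let $m(c)\leq10$. If $c$ is not resonant, then $|\T(c)|=O(1)$. In any case, $|\T(c)|=O(1+\nu(c))$.
\end{proposition}

Let $\per(I)$ be the least period of the word on an interval $I$. The theorem of Fine and Wilf \cite{FW65} says that a word with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$. We need two consequences.
\begin{itemize}
\item[(a)] Every subinterval of $I$ of length at least $2\per(I)$ has least period $\per(I)$.
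\item[(b)] If $\per(I)\geq\lambda$, then $I$ contains an interval $J$ with $|J|\leq2\lambda$ and $\per(J)\geq\lambda$.
\end{itemize}
For (b), take a shortest $J\subset I$ with $\per(J)\geq\lambda$. Removing its first or its last letter gives periods $p,q<\lambda$. If $|J|>2\lambda$, then the overlap has period $\gcd(p,q)$, and so does $J$, a contradiction.

\begin{lemma}\label{reflections}
Consider a collection of pairs $(J,J')$ of intervals of $\w$ which carry dual words and satisfy $\per(J)\geq\lambda$. Suppose that each of the four endpoints varies by at most $\lambda/100$ within the collection. Then the intervals $J$ have a common position, and at most two distinct reflections $J\to J'$ occur.
\end{lemma}

\begin{proof}
We work in the bi-infinite repetition of $\w$. Let $J_0$ and $J_0'$ be the intersections of all the $J$ and of all the $J'$. They omit at most $\lambda/50$ letters from any $J$ or $J'$.

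Suppose that two different reflections occur. Their composition is a translation by at most $\lambda/50$, which is a period of $J_0$ and of $J_0'$. If $\rho$ is the reflection of any pair, then $\rho(J_0)\cap J_0'$ has length at least $\lambda/2$. By (a), $\per(J_0)=\per(J_0')=:q<\lambda$.

Let $Q\supset J_0$ and $Q'\supset J_0'$ be the maximal intervals of period $q$. Then $\rho(J\cap Q)=J'\cap Q'$. Since $J\not\subset Q$, it contains the position just before $Q$ or the one just after $Q$. The reflection must send it to the position just after $Q'$ or just before $Q'$, respectively. This leaves two possibilities for $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
We use induction on $m=m(c)$. As $m\leq10$, the constants remain absolute. We may assume $\T(c)\neq\emptyset$. After blowing down, we may also assume $s\geq5$ and $c_i\geq2$ for all $i$. Every ear is then marked, so $m\geq2$.

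\smallskip
\textbf{Step 1. The scale.} Let $\lambda$ be the least integer such that $\w$ can be cut into at most $b$ intervals with $\per\leq\lambda$. Fix such a cutting. We call its intervals \emph{pieces} and its cut points \emph{seams}. They do not depend on a triangulation.

Suppose $\lambda=1$. Then $\nu(c)\leq b$. Since $s\geq5$, every ear has a neighbour with $k_i\geq3$. So every $\tau$ has a mark at one of at most $2b$ fixed vertices. We lower $c$ there and conclude by induction. From now on $\lambda\geq2$.

Put $\alpha=2b+4$ and $\beta=4\alpha+33$. The distance from an interval to a seam is the number of letters separating them, and it is zero if the seam is inside the interval. An interval is \emph{near} if some seam is at distance less than $\alpha\lambda$. It is \emph{far} if all seams are at distance at least $\beta\lambda$.

\smallskip
\textbf{Step 2. Pinned triangulations.} An interval $J$ in a strand has a \emph{partner} $J'$ in the other strand of its band. We say that $\tau$ is \emph{pinned} if it has partners $J,J'$ with $|J|\leq2\lambda$ and $\per(J)\geq\lambda$, neither of which is far.

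The endpoints of such intervals are within $O(\lambda)$ of the seams. So these pairs, for all pinned $\tau$ together, fall into $O(1)$ collections as in Lemma \ref{reflections}. Hence every pinned $\tau$ has a chord from a fixed list of $O(1)$ chords.

We apply Lemma \ref{chords}(3) to each of them. The numbers $m(c'),m(c'')$ are positive with sum $m$. One of them is at most $5$, so one of $c',c''$ is not resonant. If $c$ is not resonant, neither is. By induction, the pinned triangulations satisfy both bounds.

It remains to show that $O(\nu(c))$ triangulations are not pinned, and that $c$ is resonant if there is one. Let $\tau$ be such a triangulation.

\smallskip
\textbf{Step 3. Windows.} A \emph{window} is an interval in a strand with length $2\lambda$ and least period $\lambda$. Of two partner windows, at least one is far. If the other is near, then both arcs between them have length at least $(\beta-2\alpha)\lambda$. In a piece of least period $\lambda$, among any $b+1$ consecutive intervals of length $2\lambda$ there is a window. This follows from (a) and Lemma \ref{chords}(2).

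By the minimality of $\lambda$, some strand has $\per\geq\lambda$. By (b), and since $\tau$ is not pinned, some far interval has $\per\geq\lambda$. Its piece has least period $\lambda$ and length at least $2\beta\lambda$. Choose a window $J_0$ among the first $b+1$ intervals of length $2\lambda$ in this piece. It is near, so its partner $J_0'$ is far.

There are $O(1)$ possibilities for $J_0$. The word on $J_0'$ is then known, and it contains $LR$. As $LR$ occurs $\nu(c)$ times in $\w$, there are $O(\nu(c))$ possibilities for $(J_0,J_0')$.

\smallskip
\textbf{Claim.} \emph{Let $J,J'$ be partner windows, neither of which is near. Let $H$ be an arc between them with $|H|\geq2\alpha\lambda$. Then their band continues through the first $(2b+2)\lambda$ letters at each end of $H$.}

Indeed, extend both windows into $H$ by $(\alpha-1)\lambda$ letters. The extensions stay in pieces of least period $\lambda$, so they carry dual words. Any $\lambda$ consecutive letters of such a piece include both $L$ and $R$. So there is a letter $R$ between the extensions, a change of letter in $J$, and a change among the last $\lambda$ letters of its extension. Lemma \ref{force} extends the band by $(\alpha-2)\lambda$ letters, as claimed.

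\smallskip
\textbf{Step 4. The walk.} Consider an interval $JHJ'$ formed by partner windows and one arc between them. We call it a \emph{fold} if it lies in a single piece. In a fold, the duality of $J$ and $J'$ propagates by periodicity, so $H=H^*$. Then $\mu(H)=3$ by Lemma \ref{chords}(1).

Start with $J_0,J_0'$ and either arc between them. We shrink the arc until we reach a fold. Suppose that $JHJ'$ is not a fold. Assume that $J$ is far; otherwise we use $J'$ symmetrically. Then $|H|>(\beta-2)\lambda$. Let $\hat J$ be the first window among the $b+1$ intervals of length $2\lambda$ following $J$. It is not near, and its partner $\hat J'$ lies in $H$.

Either $\hat J'$ is near, or the new pair lies in the same band as the old pair. To see this, suppose that $\hat J'$ is not near, and consider the arc between $\hat J$ and $\hat J'$ that contains $J$. It contains the other initial arc, so the Claim applies to it. As $J$ lies within its first $(2b+2)\lambda$ letters at one end, the band of $\hat J$ contains $J$.

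In both cases $\hat J'$ comes after $\hat J$: a near window cannot lie between $J$ and $\hat J$, and the old reflection sends $\hat J$ to the other end of $H$. Thus
\begin{equation}\label{step}
H=U\hat J\hat H\hat J'U',\quad\text{where $JU\hat J$ has period $\lambda$.}
\end{equation}
We continue with $\hat J\hat H\hat J'$. The arcs get shorter, so the walk ends at a fold.

The arc of this fold has length at least $(\beta-2\alpha)\lambda\geq33\lambda$. If one of its windows is near, we saw this in Step 3. Otherwise the last move stayed in one band, and it removed at most $4(b+1)\lambda$ letters from an arc longer than $(\beta-2)\lambda$.

\smallskip
\textbf{Step 5. The count.} If neither current window is near, then the Claim determines the next move: both windows advance by $2\lambda$. The windows of a walk are disjoint, so only $O(1)$ moves start with a near window. In such a move there are $b+1$ choices for $\hat J$. Its partner is given by the old reflection, or is a near occurrence of a known word of least period $\lambda$. Occurrences of such a word are at least $\lambda$ apart, so there are $O(1)$ choices.

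Therefore, given $(J_0,J_0')$, there are $O(1)$ possibilities for the folds at the ends of the two walks. Their arcs are disjoint and contain three marks each. In particular $m\geq6$. By Lemma \ref{chords}(3) and the case of three marks, there are $O(1)$ possibilities for these six marks. Lowering $c$ at them leaves at most four marks, and hence $O(1)$ possibilities for $\tau$. This proves the bound $O(\nu(c))$.

\smallskip
\textbf{Step 6. Resonance.} Let $JHJ'$ occur in a walk, and let $\omega$ be the word on $J$. We show, working backwards from the fold, that there is a word $Z$ in $L,R$ such that
\[H\succeq_{\mu(H)-3}Z,\qquad |Z|\geq33\lambda,\qquad \omega Z\omega^*\text{ has period }\lambda.\]
For the fold we take $Z=H$. In \eqref{step}, let $\hat\omega$ and $\hat Z$ be the words for the new interval, and let $j=\mu(H)-\mu(\hat H)$. Lemma \ref{chords}(1) and $\hat\omega S\hat\omega^*=S$ give $U^\circ S\,U'^\circ=S$. Hence $USU'\succeq_jS=USU^*$, and so $U'\succeq_jU^*$. We take
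\[Z=U\hat\omega\hat Z\hat\omega^*U^*.\]
The words $\omega U\hat\omega$, $\hat\omega\hat Z\hat\omega^*$ and $\hat\omega^*U^*\omega^*$ have period $\lambda$, and consecutive ones overlap in $2\lambda$ letters. So $Z$ has the required properties.

Finally write $\w=J_0HJ_0'H'$, let $\omega$ be the word on $J_0$, and apply this to both walks. A conjugate of $g(c)$ is $\succeq_{m-6}\omega Z\omega^*Z'$. The latter word has period $\lambda$ as a cyclic word, and no smaller period since it contains $\omega$. It is therefore $\gamma^p$, where $\gamma$ is a word of length $\lambda$ and $p\geq33$. A nonempty word in $L,R$ has infinite order. Thus $c$ is resonant.
\end{proof}

\section{Classification of surfaces with one singularity}\label{s4}

\subsection{General members}
Let $W$ be admissible of degree $\ell$, with $k$ singular points. The recursive description of T-chains \cite[Proposition 3.11]{KSB88} gives the following standard facts. The chain $[e_1,\ldots,e_r]$ of $\frac1{dn^2}(1,dna-1)$ satisfies $\sum(e_j-3)=2-d$, and it contributes $r-d+1$ to $K_W^2-K_X^2$. If $n=2$, then $r=d$. If $n\geq3$, then exactly one of $e_1,e_r$ equals $2$. From the first two facts we obtain
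\begin{equation}\label{gamma}
\Gamma^2=\ell-k,\qquad -K_X\cdot\Gamma=\ell+k.
\end{equation}

When $K_W^2>0$, the bigness of $-K_W$ is equivalent to its having positive degree against an ample divisor. So it is preserved by equisingular deformations and by partial $\mathbb Q$-Gorenstein smoothings.

We say that $W$ is \emph{general} if every negative curve of $X$ outside $E$ is a $(-1)$-curve.

\begin{lemma}\label{general}
Let $W$ be admissible of degree $\ell$.
\begin{itemize}
\item[(1)] The surface $X$ is rational, and $h^0(\Gamma)\geq\ell+1$.
\item[(2)] A reduced curve $Z\subset X$ with $h^0(-K_X-Z)\geq2$ is a disjoint union of simple normal crossing trees of smooth rational curves.
\item[(3)] There are arbitrarily small deformations of $(X,E)$ that are general.
\end{itemize}
\end{lemma}

\begin{proof}
(1) As $-K_W$ is big, $X$ has Kodaira dimension $-\infty$. If $X$ is irrational, then $E$ lies in fibers of its ruling. If $E$ has $r$ components, we get $\rho(X)\geq r+2$ and $K_X^2\leq-r$. This gives $K_W^2\leq0$, a contradiction. Next, $h^2(\Gamma)=h^0(2K_X+E)=0$ because $2K_W$ is not effective. Riemann--Roch and \eqref{gamma} give $\chi(\Gamma)=\ell+1$.

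(2) The divisor $K_X+Z$ cannot be effective, so $h^1(\O_Z)=h^0(K_X+Z)=0$.

(3) Suppose that $Z$ has simple normal crossings and $-K_X-Z$ is effective. Then $H^2(T_X(-\log Z))=0$, since its dual embeds in $H^0(\Omega_X^1(K_X+Z))\subset H^0(\Omega^1_X)=0$. Taking $Z=E$, we see that $(X,E)$ has a smooth versal deformation space. Replace $(X,E)$ by a very general fiber. The relative Douady space has countably many components, and versality is open. So every curve of $X$ now lifts to every first order deformation of $(X,E)$.

Suppose that $C\not\subset E$ is a negative curve with $K_X\cdot C\geq0$. Then $\Gamma\cdot C\leq0$. If $\Gamma\cdot C=0$, then $C$ is a $(-2)$-curve disjoint from $E$, and $h^0(\Gamma-C)\geq h^0(\Gamma)-1>0$. If $\Gamma\cdot C<0$, then $h^0(\Gamma-C)\geq2$ and (2) applies to $E+C$. In both cases $C$ is smooth rational with $C^2\leq-2$, and $H^2(T_X(-\log(E+C)))=0$. The exact sequence
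\[0\to T_X(-\log(E+C))\to T_X(-\log E)\to \O_C(C)\to0\]
shows that $H^1(T_X(-\log E))$ surjects onto $H^1(\O_C(C))\neq0$. So $C$ fails to lift to some first order deformation, a contradiction.
\end{proof}

\subsection{Geometric models for triangulations}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $W$ be a general member of a family, and write $E=E_1+\cdots+E_r$ with $E_j^2=-e_j$.

\smallskip
\textbf{Step 1. An anticanonical cycle.} We have $\Gamma\cdot E_j=1$ for $j=1,r$, and $\Gamma\cdot E_j=0$ otherwise. A curve $C$ with $\Gamma\cdot C<0$ would be a $(-1)$-curve with $E\cdot C\geq2$, contradicting Lemma \ref{general}(2) for $E+C$. So $\Gamma$ is nef.

On a rational surface with effective anticanonical class, a nef class of anticanonical degree at least $2$ is base point free \cite[Theorem III.1]{Ha97}. By \eqref{gamma}, we may thus take $\Gamma$ to be a smooth curve transverse to $E$. The anticanonical divisor $\Gamma+E$ is connected. By adjunction it is a cycle of rational curves. So $\Gamma$ is irreducible, with $\Gamma^2=\ell-1$.

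Blow up $\ell-1$ times over $\Gamma\cap E_1$, always on the strict transform $F$ of $\Gamma$. We obtain a surface $X'$ with an anticanonical cycle
\[D=F+D_1+\cdots+D_{s+1},\qquad F^2=0,\quad D_{s+1}=E_r,\]
and the sequence \eqref{eqc} is
\[c=(-D_1^2-D_{s+1}^2,\,-D_2^2,\ldots,-D_s^2).\]
If $s\leq2$, we blow up $3-s$ further nodes away from $F$. This replaces $c$ by a triple of positive integers, which has one triangulation. So we may assume $s\geq3$.

\smallskip
\textbf{Step 2. The triangulation.} The pencil $|F|$ is a genus $0$ fibration with sections $D_1,D_{s+1}$. The chain $D_2,\ldots,D_s$ lies in one fiber. By adjunction, a component of a reducible fiber that is not in $D$ but meets $D$ is a $(-1)$-curve meeting $D$ once. We successively contract such curves that meet $D_1+\cdots+D_s$.

When the process stops, $D_2+\cdots+D_s$ supports a whole fiber, and all other fibers are smooth. So the resulting pair is toric. Its numbers $k_i=-D_i^2$ form a zero continued fraction $[k_2,\ldots,k_s]$. These correspond bijectively to triangulations of the $s$-gon \cite{C91,S91}. The remaining number is $k_1=-D_1^2-D_{s+1}^2$, as one checks for $[1,1]$ and under blow-ups of nodes.

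We have found $\tau\in\T(c)$. The toric pair is determined by $\tau$ and by $D_{s+1}^2$, which did not change. The surface $X'$ is recovered by blowing up $c_i-k_i$ smooth points of the boundary on $D_i$, possibly infinitely near, for $1\leq i\leq s$.

Conversely, we can perform these blow-ups for any $\tau\in\T(c)$, undo the blow-ups of Step 1, and contract $E$. The resulting surface has an irreducible anticanonical curve of square $\ell$, so it is admissible. The centers are parametrized by the connected space $(\C^*)^{m(c)}$. Thus we have a surjection from $\T(c)$ onto the set of families. When the centers are distinct, every fiber component meets $D$. Then every curve meets $D$, and $-K_W$ is ample.

\smallskip
\textbf{Step 3. Injectivity.} The chain is not symmetric, so a family determines the lattice $\Pic(X)$ together with $K_X$ and the ordered classes $E_j$. These data determine $\Pic(X')$ with the classes of the components of $D$. For $2\leq i\leq s$, consider the classes $e$ with $e^2=-1$ and $e\cdot D_i=1$ that are orthogonal to all other components of $D$. We show that there are exactly $c_i-k_i$ of them, which determines $\tau$.

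We may take the centers distinct. We have $\chi(e)=1$ and $(K_{X'}-e)\cdot F<0$. So $e$ is effective, and it is supported in fibers. Some fiber component $C$ has $e\cdot C<0$. It is not in $D$, so it is a $(-1)$-curve. Then $(e-C)^2\geq0$ and $(e-C)\cdot F=0$. By the Hodge index theorem, $e-C$ is a multiple of $F$. Intersecting with $K_{X'}$ gives $e=C$. So $e$ is one of the $c_i-k_i$ exceptional curves over $D_i$.
\end{proof}

We record what this model says about curves on $X$.

\begin{lemma}\label{curves}
Fix a family with one singular point, of index $n\geq3$.
\begin{itemize}
\item[(1)] On a general member, at most $20$ $(-1)$-curves meet $E$, and each meets it once. The components that they meet belong to a set of at most $20$ components determined by the family.
\item[(2)] If $\ell\geq3$, then at most two classes $f\in\Pic(X)$ satisfy $f^2=0$ and $\Gamma\cdot f=1$.
\end{itemize}
\end{lemma}

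\begin{proof}
(1) Since $\Gamma$ is nef, such a curve $C$ has $E\cdot C=1$ and $\Gamma\cdot C=0$. So it is a fiber component in $X'$. It is one of the $m(c)$ exceptional curves, or the strict transform of a fiber through a center on $D_1$. In the latter case it meets $E_r$. Finally, \eqref{eqc} gives $m(c)=12-\ell-d\leq10$.

(2) Two distinct such classes have $f\cdot f'\geq1$. The Hodge index theorem gives $4\geq\Gamma^2(f+f')^2\geq2(\ell-1)$. So equality holds, and $\Gamma=f+f'$.
\end{proof}

\subsection{Growth and reciprocity}
For $j\geq2$, we join two sequences by the rule
\[(\ldots,p)*_j(q,\ldots)=(\ldots,p+1,\underbrace{2,\ldots,2}_{j-2},q+1,\ldots),\]
and we put $(\ldots,p)*_1(q,\ldots)=(\ldots,p+q,\ldots)$. Let $\frac na=[y_1,\ldots,y_v]$ and $\frac n{n-a}=[x_1,\ldots,x_u]$. By induction on the algorithm of \cite[Proposition 3.11]{KSB88}, the chain of $\frac1{dn^2}(1,dna-1)$ is $(y_1,\ldots,y_v)*_d(x_u,\ldots,x_1)$. Hence \eqref{eqc} is the cyclic sequence
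\begin{equation}\label{sym}
c=(y_1,\ldots,y_v)*_d(x_u,\ldots,x_1)*_\ell,
\end{equation}
where the last operation joins $x_1$ back to $y_1$.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $M_e=\left(\begin{smallmatrix}e&-1\\1&0\end{smallmatrix}\right)$. We have $M_e=L(L^{e-2}R)L^{-1}$ and $M_{e+1}=LM_e=M_eR^{-1}$. The usual matrix formula for continued fractions gives
\[M_{e_1}\cdots M_{e_r}=\begin{pmatrix}dn^2&1-dn(n-a)\\dna-1&1-da(n-a)\end{pmatrix}=t^{-d}\begin{pmatrix}0&1\\-1&1\end{pmatrix}.\]
Here $t(z)=z+\det(\xi,z)\,\xi$ with $\xi=(n,a)$, so $t$ is conjugate to $L$. For $\ell\geq2$, it follows that $g(c)$ is conjugate to
\[t^{-d}\begin{pmatrix}0&1\\-1&1\end{pmatrix}R^{-1}M_2^{\ell-2}L=t^{-d}R^{\ell}.\]
The same holds for $\ell=1$, since $M_{e_r+e_1}=M_{e_r}SM_{e_1}$ and $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)S=R$ in $\mathrm{PSL}_2(\Z)$.

Suppose that $c$ is resonant, say $g(c)=t_1\cdots t_{m-6}\gamma^p$, where $m=12-\ell-d$. As $R^{-1}$ is conjugate to $L$, the element $\gamma^{-p}=g(c)^{-1}t_1\cdots t_{m-6}$ is a product of conjugates of $L^\ell,L^d,L,\ldots,L$. The exponents add up to $6$. Lemma \ref{power} gives $\ell,d\leq2$. So the first assertion follows from Theorem \ref{main3} and Proposition \ref{count}.

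Since $dn^2\geq\prod(e_j-1)$, we have $\nu(c)\leq2+\log_2(dn^2)$. This gives the logarithmic upper bound.

For the lower bound, let $\ell,d\leq2$, and take $\frac na=[3,\ldots,3]$ of length $v\geq3$. Then $n\leq3^v$, and $\frac n{n-a}=[2,3,\ldots,3,2]$ has length $v+1$. By \eqref{sym}, the sequence $c$ has $s\geq2v-1$ entries, all at least $3$. A zigzag triangulation has two ears and satisfies $k_i\leq3$ for all $i$. All its rotations belong to $\T(c)$, and at most two rotations fix it. So $N_\ell(d,n,a)\geq v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}]
(1) Replacing $a$ by $a'$ reverses the continued fractions of $\frac na$ and $\frac n{n-a}$. If we also exchange $d$ and $\ell$, then the cyclic sequence \eqref{sym} is reversed.

(2) Blowing up a general point of $\Gamma$ shows that existence in degree $\ell\geq2$ implies existence in degree $\ell-1$. By (1), we may decrease $d$ as well.

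For $\ell=d=4$, we lower each of the two junctions $(p+1,2,2,q+1)$ to $(p,2,1,q+1)$, and blow it down to $(p,1,q)$. We reach $(y_1,\ldots,y_v,1,x_u,\ldots,x_1,1)$. This has $m=0$, and $[y_1,\ldots,y_v,1,x_u,\ldots,x_1]$ is a zero continued fraction. So it is the sequence $(k_i)$ of a triangulation, and $\T(c)\neq\emptyset$.

Conversely, suppose that all $(n,a)$ with $n\geq 3$ occur, with $\ell\geq5$ or $d\geq5$. Then all Wahl singularities with $n\geq3$ occur in degree $5$. But infinitely many do not, by \cite[Theorem 1.10]{UZ}.
\end{proof}

\section{Surfaces with several singularities}\label{s5}

Fix $\ell\geq3$ and a basket $\B$. Let $W$ be a general admissible surface with these data. As $X$ is rational and is not $\P^2$, we can choose a genus $0$ fibration $X\to\P^1$, with general fiber $F$. Its reducible fibers consist of components of $E$ and $(-1)$-curves. The next lemma should be compared with \cite[Lemma 6.4]{UZ}.

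\begin{lemma}\label{fibration}
We have $E\cdot F\leq1$. The fibers contain at most $15$ $(-1)$-curves, and $W$ has at most $31$ singular points. Each of them has $d\leq7$.
\end{lemma}

\begin{proof}
As $\Gamma$ is effective, $E\cdot F\leq2$. If equality holds, then $\Gamma\cdot F=0$, and the moving part of $|\Gamma|$ is $|jF|$ with $j\geq\ell\geq3$. For two general fibers, the curve $Z=E+F_1+F_2$ contains a cycle and has $h^0(-K_X-Z)\geq2$. This contradicts Lemma \ref{general}(2).

For a reducible fiber $\Phi$, let $N_\Phi$ be its number of $(-1)$-curves. Computing the Picard number of $W$ in two ways, we get
\[1\leq\rho(W)=2-E\cdot F+\sum_\Phi(N_\Phi-1)=10-\ell-\sum_{\B}(d-1)\leq7.\]
So $d\leq7$, and the fibers with $N_\Phi\geq2$ contain at most $12$ $(-1)$-curves.

If $N_\Phi=1$, then the $(-1)$-curve has multiplicity at least $2$ in $\Phi$. So every section meets $\Phi$ in a component of $E$. If $E$ contains a section, there are at most two such fibers. Otherwise there is a reducible fiber, so we can contract $X$ to some $\F_e$ with $e\geq1$. The negative section gives a section $\sigma\subset X$ with $\sigma^2=-1$, because $W$ is general. Every member of $|\Gamma|$ contains $\sigma$ with multiplicity at least $\sigma\cdot E-1$. Since $\Gamma\cdot F=2$, we get $\sigma\cdot E\leq3$. So there are at most three such fibers.

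Finally, a chain of $E$ contained in a fiber meets a $(-1)$-curve of that fiber. A $(-1)$-curve meets at most two other components of its fiber. This gives at most $30$ such chains.
\end{proof}

If $E\cdot F=1$, let $\sigma$ be the section contained in $E$. A component of $E$ is \emph{special} if it is $\sigma$ or if it meets a $(-1)$-curve in a fiber.

\begin{lemma}\label{special}
Each chain $A=A_1+\cdots+A_r$ of $E$ has a set of $O(1)$ positions, depending only on its singularity and on $\ell$, that contains all its special components.
\end{lemma}

\begin{proof}
If $n=2$, then $r\leq7$. So assume $n\geq3$, and write $A_j^2=-e_j$. Let $\widetilde W$ be obtained from $X$ by contracting all chains except $A$. By \cite[Proposition 3.1]{HP10}, there is a one-parameter deformation of $W$ that is trivial near the point under $A$ and is a $\mathbb Q$-Gorenstein smoothing of the other singularities. Resolving that point, we obtain a deformation of $(\widetilde W,A)$.

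A nearby fiber $(X_A,A)$ resolves an admissible surface of degree $\ell$ with one singular point. By Theorem \ref{main2}, it lies in one of $O(1)$ families. It is enough to bound the special positions in terms of this family.

\smallskip
\textbf{Step 1. The section.} Suppose $\sigma=A_i$. The curve $F$ lies in the smooth locus of $\widetilde W$. It deforms to a curve $f\subset X_A$ with $f^2=0$, $K_{X_A}\cdot f=-2$ and $f\cdot A_j=\delta_{ij}$. By Lemma \ref{curves}(2), there are at most two possibilities for $i$.

\smallskip
\textbf{Step 2. A contractible branch.} It remains to treat a special $A_i$ that is not an end of $A$, and is neither $\sigma$ nor adjacent to $\sigma$. Then $A_{i-1},A_i,A_{i+1}$ and a $(-1)$-curve $C$ meeting $A_i$ lie in one fiber $\Phi$. The curves $A_{i-1},A_{i+1},C$ lie in three different branches of the tree $\Phi$ at $A_i$.

Contract $\Phi$ to a smooth fiber, keeping the component that meets $\sigma$ if $\sigma$ exists. If $A_i$ is ever contracted, then at that moment it meets at most two other components. So one of our three branches, say $\Psi$, is contracted to a smooth point while $A_i$ survives. It is disjoint from $\sigma$. Hence every chain other than $A$ is contained in $\Psi$ or is disjoint from it. Up to reversing $A$, there are two cases.
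\begin{itemize}
\item[(i)] The branch $\Psi$ contains $C$ and no component of $A$.
\item[(ii)] The components of $A$ in $\Psi$ are $A_{i+1},\ldots,A_r$.
\end{itemize}
In case (ii) we have $e_i\geq3$. Otherwise $(A_i+C)^2\geq0$ after contracting $\Psi$, although the fiber still contains $A_{i-1}$.

\smallskip
\textbf{Step 3. Deforming the contraction.} Contracting the image of $\Psi$ to a smooth point gives a morphism $\pi\colon\widetilde W\to\widetilde W'$. All singularities are rational, so $R^1\pi_*\O=0$. Therefore $\pi$ extends over the deformation of $\widetilde W$ \cite[Proposition 11.4]{KM92}. We obtain a birational morphism $\pi_A\colon X_A\to X'_A$ of smooth surfaces. It contracts exactly the same components of $A$ as $\pi$. Moreover,
\[A_i\cdot(K_{X_A}-\pi_A^*K_{X'_A})=A_i\cdot(K_{\widetilde W}-\pi^*K_{\widetilde W'})>0,\]
so $A_i$ meets its exceptional locus.

These properties persist under small deformations of $(X_A,A)$. By Lemma \ref{general}(3), we may assume that this pair is general. The exceptional curves of $\pi_A$ outside $A$ are then disjoint $(-1)$-curves. In case (i), one of them meets $A_i$, and Lemma \ref{curves}(1) leaves $O(1)$ possibilities for $i$.

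\smallskip
\textbf{Step 4. Case (ii).} For $j>i$, let $h_j$ be the number of exceptional $(-1)$-curves of $\pi_A$ meeting $A_j$. Put $h_j=0$ for $j\leq i$. By Lemma \ref{curves}(1), there are $O(1)$ possibilities for the vector $(h_j)$. Fix it. The index $i$ has the following property: $h_j=0$ for $j\leq i$, and the chain
\[[e_{i+1}-h_{i+1},\ldots,e_r-h_r]\]
contracts to a smooth point. Let $i_1<r$ be the largest index with this property.

If $i<i_1$, contract first the part beyond $i_1$. We are left with a chain $[e_{i+1},\ldots,e_{i_1-1},e']$ that contracts to a smooth point. All its entries but the last are at least $2$, so it is $[2,\ldots,2,1]$. As $e_i\geq3$, the index $i$ is the largest $j<i_1$ with $e_j\geq3$. Thus each vector $(h_j)$ allows at most two values of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In each family choose a general member and a fibration as above. Consider the weighted dual graph of the union of $E$ and the reducible fibers, with $\sigma$ distinguished if it exists. It is obtained from the chains of $\B$ by adding at most $15$ vertices of weight $-1$, joined to each other and to special components. By Lemmas \ref{fibration} and \ref{special}, there are $O(1)$ possibilities for this graph. We show that each graph comes from at most two families.

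Contract the reducible fibers to smooth ones, in an order that depends only on the graph, keeping the components that meet $\sigma$ if it exists. We reach a Hirzebruch surface $\F_e$ with a set of distinct fibers. To recover $(X,E)$ we make a prescribed sequence of blow-ups. Each center is either a prescribed node of the current configuration, or a point lying on one prescribed component and on no other. These choices, and the choice of the fibers, form a connected family.

If $\sigma$ exists, then $e=-\sigma^2$ is known, and we obtain one family. Otherwise, we deform the ruled surface $\F_e$ to $\F_0$ or $\F_1$, carrying the fibers and the centers along. We obtain at most two families.
\end{proof}

\end{document}
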